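\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zl}{\mathbb Z_{(\ell)}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Nm}{\mathbf N}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{conj}[theor]{Conjecture}

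\title{A reciprocity law for abelian schemes and the torsion of the Chern classes of Gauss--Manin bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian scheme over a smooth variety $Y$ over an algebraically closed field. We prove that the Brauer lift of the $q$-torsion of $A$ gives a class in $K_0(Y)$ which is independent of the prime $q$, and that in positive characteristic this is the class of the de Rham bundle. It follows that the torsion bound conjectured by Maillot and R\"ossler holds in positive characteristic for all abelian schemes, and for families of surfaces without crystalline torsion. The proof uses class field theory in a cyclotomic tower.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geqslant0$ and let $Y$ be a connected, smooth and quasi-projective $k$-scheme. For a smooth projective morphism $f:X\to Y$ we write
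$$H^j_\dR(X/Y):=R^jf_*(\Omega^\bullet_{X/Y}).$$
For a number field $F$ and $t\geqslant1$, let $w_t(F)$ be the largest integer $w$ such that $\Gal(F(\mu_w)|F)$ is killed by $t$. Put $N_t:=w_t(\Q)$. Thus $N_t=2$ for odd $t$, and
$$N_t=2\prod_{\ell\ \mathrm{prime},\ \ell-1\mid t}\ell^{\,\ord_\ell(t)+1}$$
for even $t$. The following is the smooth case of \cite[Conj.~1.1]{MR}.

\begin{conj}[Maillot--R\"ossler]\label{conj}
If $p=0$, then for all $j\geqslant0$ and $t\geqslant1$
\begin{equation}\label{MR}
N_t\cdot c_t(H^j_\dR(X/Y))=0\quad\text{in }\CH^t(Y).
\end{equation}
\end{conj}

In \cite[Remarque (2)]{MR} the authors also ask, in any characteristic, whether the Adams operations satisfy
\begin{equation}\label{Adams}
\psi^a[H^j_\dR(X/Y)]=[H^j_\dR(X/Y)]\quad\text{in }K_0(Y)[1/a]
\end{equation}
for almost all primes $a$, provided the Hodge to de Rham spectral sequence degenerates and the $H^j_\dR(X/Y)$ are locally free. This identity implies \eqref{MR}.

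Let us review what is known. The image of \eqref{MR} in singular cohomology goes back to Grothendieck \cite{Gro}. In the Chow ring, \eqref{MR} is proved in \cite{MR} for finite monodromy and for the alternating sum of the $H^j_\dR$, hence for families of curves. Bishop and Zeng \cite{BZ} sharpen the result on the alternating sum, and determine the order of the top Chern class of $H^1_\dR$ for the universal abelian variety. The other Chern classes of $H^1_\dR$ of an abelian scheme are torsion by \cite{vdG} and \cite{EV}. However, the bounds for their orders in \cite{MR05} and \cite{Mo} come from Riemann--Roch theorems and contain \emph{numerators} of Bernoulli numbers, whereas $N_t$ involves only denominators. When $p>0$, Frobenius gives the further bound $p^t-1$ (\cite[Prop.~3.1]{Mo}; see \cite{WZ} for Shimura varieties). These bounds together do not exclude, for instance, that $691$ divides the order of $c_{12}$ when $p^6\equiv1\pmod{691}$; see \cite[Ex.~3.10]{Mo}.

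We prove \eqref{MR} and \eqref{Adams} for all abelian schemes in positive characteristic. In every characteristic, we prove their analogues for mod $q$ \'etale cohomology. Both are consequences of a comparison theorem in $K_0(Y)$, which we state for abelian schemes with endomorphisms.

Let $\Zb\subset\Qb\subset\mathbb C$ be the ring of algebraic integers and let $\iota$ be complex conjugation. Fix a ring homomorphism $\tau:\Zb\to k$. Let $F\subset\Qb$ be a totally real or CM field, unramified at $p$ if $p>0$. Let $A\to Y$ be an abelian scheme with an action of $\CO_F$, and with a polarization whose Rosati involution induces $\iota$ on $\CO_F$. For $F=\Q$ this is no restriction, since abelian schemes over $Y$ are projective \cite[XI~1.4]{Ra70}. Put $h:=2\dim(A/Y)/[F:\Q]$. Let
$$H_\tau\subseteq H^1_\dR(A/Y)$$
be the direct summand, of rank $h$, on which $\CO_F$ acts through $\tau$.

Let $\fQ$ be a maximal ideal of $\Zb$ of residue characteristic $q\neq p$, and fix $y\in Y(k)$. Then
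$$V_\fQ:=\Hom_{\CO_F}\big(A[\fQ\cap\CO_F]_y,\ \Zb/\fQ\big)$$
is an $h$-dimensional representation of a finite quotient $\Pi$ of $\pi_1(Y,y)$. For $\gamma\in\Pi$, lift the eigenvalues of $\gamma$ on $V_\fQ$ to roots of unity in $\Zb$ of order prime to $q$, and let $\chi_\fQ(\gamma)$ be their sum. By \cite[Th.~1]{Green}, $\chi_\fQ$ is a virtual character of $\Pi$, the \emph{Brauer lift} of $V_\fQ$. Through $\tau$ (extension of scalars if $p=0$, the decomposition map if $p>0$) it gives a virtual representation of $\Pi$ over $k$, and so a class
$$b_\fQ\in K_0(Y).$$

\begin{theor}\label{main}\leavevmode
\begin{description}
\item[(a)] There is a unique $\beta\in K_0(Y)$ such that $\beta-h$ has finite order invertible in $k$, and such that
$$\beta=b_\fQ\quad\text{in }K_0(Y)\otimes\Zl$$
for every $\fQ$ of residue characteristic $q\neq p$ and every prime $\ell\neq p,q$. It satisfies $w_t(F)\cdot c_t(\lambda^j\beta)=0$ in $\CH^t(Y)$ for all $j\geqslant0$, $t\geqslant1$.
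\end{description}
In the remaining statements, assume that $p>0$.
\begin{description}
\item[(b)] We have $[H_\tau]=\beta$ in $K_0(Y)$. In particular $w_t(F)\cdot c_t(H_\tau)=0$.
\item[(c)] If $X\to Y$ is an abelian scheme, then \eqref{MR} and \eqref{Adams} hold for all $j\geqslant0$ and all integers $t,a\geqslant1$.
\item[(d)] Suppose that the geometric fibres of $f$ are connected and have torsion-free crystalline cohomology. Then \eqref{MR} and \eqref{Adams} hold for $j=1$ and all $t,a\geqslant1$. If the fibres have dimension at most $2$, they hold for all $j$.
\item[(e)] If $A[q]$ is constant for two distinct primes $q\neq p$, then $[H_\tau]=h$ in $K_0(Y)$.
\item[(f)] Let $\mathcal H$ be the first de Rham bundle on the stack $\mathcal A_{g,k}$ of principally polarized abelian varieties of dimension $g\geqslant2$. For $1\leqslant i\leqslant g$, the order of $c_{2i}(\mathcal H)$ in $\CH^{2i}(\mathcal A_{g,k})$ is the prime-to-$p$ part of $N_{2i}$.
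\end{description}
\end{theor}

Here are two special cases, for $p>0$. By (e), Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ for the Hodge bundle holds in the \emph{integral} Chow ring of $\mathcal A_{g,n,k}$ as soon as the level $n$, prime to $p$, has two prime factors. By (b), if $F$ is totally real, $h=2$ and the polarization has degree prime to $p$, then the Hodge line $\omega_\tau\subset H_\tau$ satisfies $w_2(F)\,c_1(\omega_\tau)^2=0$. This bound does not depend on $p$, and $F$ need not be abelian over $\Q$.

The proof goes as follows. Fix a prime $\ell\neq p$, let $O$ be the ring of integers of $F(\mu_{\ell^r})$ and let $B=A\otimes_{\CO_F}O$. To an ideal $\fa$ of $O$ we attach the structure sheaf of $B[\fa]$, as a $\mu_{\ell^r}$-equivariant bundle on $Y$. At prime ideals this class is a Bott class of $b_\fQ$ or of $H_\tau$. On principal ideals it is computed by the Poincar\'e bundle and is polynomial in the generator. After normalization it is therefore a \emph{ray class character}. As $r$ grows, the corresponding Galois characters become arbitrarily divisible by $\ell$, while the theorems of Borel and Soul\'e confine them to a finite group. This forces the classes attached to all primes to agree.

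Several ideas are borrowed. The use of Brauer lifts is Quillen's \cite{Qu}, and (e) is an algebraic counterpart of the theorem of Deligne and Sullivan \cite{DS}. The study of Bott classes through the $\gamma$-filtration comes from \cite{AT}, and their relation with Frobenius from \cite{PR}. The reciprocity law is an algebraic relative of Clausen's product formula for $J$-homomorphisms \cite{Cl}. Actions of cyclotomic rings are used to study the cohomology of $\mathcal A_g$ in \cite{FGV}.

{\bf Remark (1).} We do not prove Conjecture \ref{conj} itself, even for abelian schemes, and we do not treat logarithmic poles. The de Rham bundle enters our argument through non-reduced group schemes, which do not exist when $p=0$. In that case (a) reduces the conjecture for $A$ to the equality $[H^1_\dR(A/Y)]=\beta$. Moreover (c) shows that $N_t\,c_t(H^j_\dR(A/Y))$ specializes to zero on every geometric fibre of positive characteristic where $Y$ and $A$ have good reduction.

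{\bf Remark (2).} The hypothesis on torsion in (d) cannot be dropped, and the question of \cite{MR} has a negative answer in its full generality. Let $p\geqslant5$ and $\Delta=\mathbb F_p^\times$. The Godeaux--Serre construction \cite[\S4.2]{Ra79} gives a smooth complete intersection surface $Z$ over the Witt ring of $k$ with a free action of $\mathbb F_p\rtimes\Delta$. The Hodge to de Rham spectral sequence of $X_0=Z_k/\mathbb F_p$ degenerates by \cite{DI}. Since $H^1_\dR(Z_k)=0$, we have $H^1_\dR(X_0)=\Hom(\mathbb F_p,k)$, a faithful character of $\Delta$. Let $\Delta$ act by scalars on $U=\mathbb A^2\setminus\{0\}$, and put $Y=U/\Delta$ and $X=(X_0\times U)/\Delta$. Then $H^1_\dR(X/Y)$ is a line bundle of order $p-1>N_1$.

Section \ref{rappels} collects the results that we quote. Section \ref{dem} establishes the reciprocity law and then proves the parts of Theorem \ref{main} in turn.

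{\bf Notation.} We write $\Nm\fa$ for the absolute norm of an ideal and $\Gal_L$ for $\Gal(\Qb|L)$. Once a prime $\ell$ is fixed, $\kappa:\Gal_\Q\to\Z_\ell^\times$ is the cyclotomic character, $W:=\Q_\ell/\Z_\ell$ and $K:=K_0(Y)\otimes\Zl$. A maximal ideal of a ring of algebraic integers is \emph{admissible} if its residue characteristic is neither $p$ nor $\ell$.

\section{Reminders}\label{rappels}

\subsection{The $\gamma$-filtration and Bott classes}\label{gamma}

Let $\ell$ be a prime. For any $\Zl$-algebra $\Lambda$, the group $1+T\Lambda[[T]]$ is a $\Zl$-module. Hence the $\lambda$-operations extend to $K$, and the Chern classes extend to maps $K\to\CH^t(Y)\otimes\Zl$. We have
\begin{equation}\label{cpsi}
c_t(\psi^ax)=a^tc_t(x).
\end{equation}
Let $K=I_0\supseteq I_1\supseteq\cdots$ be the $\gamma$-filtration. We use the following facts (\cite[I \S5]{AT}, \cite[III \S1, V \S3]{FL}).
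\begin{itemize}
\item $I_1$ is the kernel of the rank, $I_nI_{n'}\subseteq I_{n+n'}$, and $I_n=0$ for $n>\dim Y$.
\item The determinant identifies $I_1/I_2$ with $\Pic(Y)\otimes\Zl$.
\item For $n\geqslant1$, the operation $\psi^a$ acts on $I_n/I_{n+1}$ by $a^n$, and $\gamma^i$ ($i\geqslant1$) acts by an integer depending only on $i$ and $n$.
\end{itemize}
We also recall that $[L]-1$ is nilpotent in $K_0$ for a line bundle $L$ on any quasi-projective $k$-scheme, smooth or not.

Suppose now that $\ell\neq p$. Let $m=\ell^r$ with $r\geqslant2$, let $G=\mu_m(\Zb)$, and let $z$ be the character $\tau|_G$. We let $G$ act trivially on $Y$. Then
$$K_0^G(Y)\otimes\Zl=K\otimes R,\qquad R:=\Zl[z]/(z^m-1).$$
This is a local ring with residue field $\mathbb F_\ell$, so a class of total rank prime to $\ell$ is a unit. We write $\rk:K\otimes R\to R$ for the projection with kernel $I_1\otimes R$.

For $a\geqslant1$ prime to $\ell$, the Bott class is the homomorphism $\theta^a:K_0^G(Y)\to(K\otimes R)^\times$ which is compatible with pull-back and satisfies $\theta^a(L)=1+L+\dots+L^{a-1}$ on equivariant line bundles. The splitting principle gives
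\begin{equation}\label{cocycle}
\theta^{ab}(v)=\theta^a(v)\,\theta^b(\psi^av).
\end{equation}

\subsection{Bundles with finite monodromy}

We keep this notation. Let $\Pi$ be a finite quotient of $\pi_1(Y,y)$. We identify the roots of unity of $\ell$-power order in $k$ and in $\Zb$ through $\tau$.

\begin{lemma}\label{sylow}
A virtual $k$-representation of $\Pi$ of dimension $0$ gives a torsion class in $K_0(Y)$. A virtual $k$-representation of $\Pi\times G$ whose (Brauer) character vanishes on the elements of $\ell$-power order gives the class $0$ in $K\otimes R$.
\end{lemma}

\begin{proof}
Let $u:Y'\to Y$ be finite \'etale of degree $e$. Then $u_*u^*x=x\,[u_*\CO_{Y'}]$, and $[u_*\CO_{Y'}]-e$ is nilpotent. So the kernel of $u^*$ on $K_0(Y)$ is killed by a power of $e$. Apply this to the covers attached to the trivial subgroup and to an $\ell$-Sylow subgroup of $\Pi$.
\end{proof}

\subsection{The Poincar\'e bundle and Frobenius kernels}\label{abel}

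Let $\pi:B\to Y$ be an abelian scheme of relative dimension $g$, with zero section $e$, dual $B^\vee$ and Poincar\'e bundle $\CP$ on $B\times_YB^\vee$. There is a line bundle $\mathcal M$ on $Y$ such that
\begin{equation}\label{poincare}
R\,\mathrm{pr}_{1*}\CP=e_*\mathcal M[-g].
\end{equation}
See \cite[Cor.~27.230]{GW}.

Suppose that $p>0$. Pull-back by the absolute Frobenius of $Y$ induces $\psi^p$ on $K_0(Y)$. For $H=H^1_\dR(B/Y)$, Frobenius and Verschiebung give an exact sequence
\begin{equation}\label{FV}
H^{(p)}\to H\to H^{(p)}\to H
\end{equation}
whose first and last arrows coincide. There is also an exact sequence
\begin{equation}\label{Bp}
0\to\ker(\mathrm{Fr}_B)\to B[p]\to\ker(\mathrm{Fr}_{B^\vee})^*\to0,
\end{equation}
where $*$ denotes Cartier duality. The conormal bundle of $\ker(\mathrm{Fr}_B)$ at the origin is $\pi_*\Omega^1_{B/Y}$, and the Lie algebra of $\ker(\mathrm{Fr}_{B^\vee})$ is $R^1\pi_*\CO_B$.

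Let $C$ be a direct factor of such a Frobenius kernel, with conormal bundle $\omega_C$. The graded algebra of $\CO_C$ for the augmentation ideal is the quotient of $\mathrm{Sym}(\omega_C)$ by the $p$-th powers of the sections of $\omega_C$. By the splitting principle,
\begin{equation}\label{heightone}
[\CO_C]=\theta^p(\omega_C),
\end{equation}
equivariantly for any action of $G$ on $C$ (cf.\ \cite[\S2]{PR}).

\subsection{Two finiteness theorems}

\begin{theor}[Katz--Lang {\cite[Th.~1]{KL}}]\label{KL}
Let $Y_0$ be a smooth geometrically connected variety over a finitely generated field $k_0$ of characteristic $p$. The image of the geometric fundamental group in $\pi_1(Y_0)^{\mathrm{ab}}$ is finite if $p=0$, and is the product of a finite group and a pro-$p$ group if $p>0$.
\end{theor}

\begin{theor}[Borel, Soul\'e]\label{BS}
Let $L$ be a number field with $r_1$ real and $r_2$ complex places. Let $S$ be a finite set of primes containing $\ell$, and let $\Gal_{L,S}$ be the Galois group of the maximal extension of $L$ unramified outside $S$ and infinity. For $n\geqslant2$, the group $H^1(\Gal_{L,S},W(n))$ is the sum of a finite group and of $W^{\rho}$, where $\rho=r_2$ for even $n$ and $\rho=r_1+r_2$ for odd $n$.
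\end{theor}

See \cite{Bo} and \cite{So}, and \cite[VI \S\S8--9]{We} for an account which includes $\ell=2$. We call $\rho$ the corank.

\begin{cor}\label{finite}
Let $E$ be a CM field containing $\mu_{\ell^2}$, let $E_\infty=E(\mu_{\ell^\infty})$ and let $n\geqslant2$. There are only finitely many continuous homomorphisms $\phi:\Gal_{E_\infty}\to W$, unramified outside $\ell$, such that
$$\phi(\sigma s\sigma^{-1})=\kappa(\sigma)^n\phi(s),\qquad\phi(\iota s\iota)=\phi(s)\qquad(\sigma\in\Gal_E,\ s\in\Gal_{E_\infty}).$$
\end{cor}

\begin{proof}
Let $S$ consist of $\ell$ and the primes ramified in $E$. The group $\Gamma=\Gal(E_\infty|E)$ is isomorphic to $\Z_\ell$, and $H^i(\Gamma,W(n))=0$ for $i=1,2$. By inflation and restriction, our homomorphisms are elements of $H:=H^1(\Gal_{E,S},W(n))$. Since $\kappa(\iota)=-1$, they satisfy $\iota\phi=(-1)^n\phi$.

Let $E^+$ be the maximal real subfield of $E$ and let $d$ be its degree. The corank of $H$ is $d$. The subgroup fixed by $\iota$ has the same corank as $H^1(\Gal_{E^+,S},W(n))$, namely $0$ for even $n$ and $d$ for odd $n$. In both cases the kernel of $\iota-(-1)^n$ has corank $0$.
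\end{proof}

\section{Proof of Theorem \ref{main}}\label{dem}

Unless stated otherwise, $\ell$ is a fixed prime different from $p$. Put $F_r:=F(\mu_{\ell^r})$ and $F_\infty:=F(\mu_{\ell^\infty})$.

\subsection{The reciprocity law}\label{rec}

In this subsection $r\geqslant2$ is fixed, and $m,G,z,R$ are as in \S\ref{gamma}. For a positive integer $a\equiv1\pmod m$ and $x\in K_0(Y)$ of rank $0$, put
$$\Theta_a(x):=\theta^a(xz)\in1+I_1\otimes R.$$
The target is a $\Zl$-module, so $\Theta_a$ extends to a homomorphism on $I_1$.

\begin{lemma}\label{theta}
Let $a,b\equiv1\pmod m$ be positive integers and let $x\in I_1$.
\begin{description}
\item[(i)] $\Theta_{ab}(x)=\Theta_a(x)\,\Theta_b(\psi^ax)$.
\item[(ii)] If $x$ is torsion, then $\Theta_a(x)=1$ for all $a$ close enough to $1$ in $\Z_\ell$.
\item[(iii)] Let $n\geqslant1$. There is $\rho_n(a)\in R$ such that, for all $x\in I_n$,
$$\Theta_a(x)\equiv1+\rho_n(a)\,x\pmod{I_{n+1}\otimes R}.$$
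In the basis $1,z,\dots,z^{m-1}$, the coefficient of $z$ in $\rho_n(a)$ is $u_n\,\dfrac{a^n-1}{nm}$, where $u_n\in\Zl^\times$ does not depend on $a$.
\end{description}
\end{lemma}

Without the variable $z$, the coefficient in (iii) would contain a Bernoulli number. This is the reason for working equivariantly.

\begin{proof}
Assertion (i) follows from \eqref{cocycle}, since $z^a=z$.

Write $\theta^a(Z)=1+Z+\dots+Z^{a-1}$. Let $(Q_j)$ be the multiplicative sequence of the series
$$P_a(u)=\theta^a(z(1+u))/\theta^a(z)\in1+uR[[u]].$$
By the splitting principle,
\begin{equation}\label{mult}
\Theta_a(x)=1+\sum_{j=1}^{\dim Y}Q_j(\gamma^1x,\dots,\gamma^jx).
\end{equation}

(ii) If $x$ is torsion, so are the $\gamma^ix$ for $i\geqslant1$, because $1+T(K\otimes\Q)[[T]]$ is torsion-free. Let $\ell^s$ kill them all. In the finite local ring $R[u]/(\ell^s,u^{\dim Y+1})$ the element $z(1+u)$ has order $\ell^{s'}$ for some $s'$. If $a\equiv1\pmod{\ell^{s+s'}}$, then $P_a=1$ in this ring. The coefficients of the $Q_j$ in \eqref{mult} are then divisible by $\ell^s$, so $\Theta_a(x)=1$.

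(iii) Let $x\in I_n$. The non-linear terms of \eqref{mult}, and the terms with $j>n$, lie in $I_{n+1}\otimes R$. Each $\gamma^j$ acts on $I_n/I_{n+1}$ by a universal integer. So the congruence holds with an element $\rho_n(a)$ that does not depend on $Y$.

To compute it, take $Y=\mathbb P^n$, $L=\CO(1)$ and $x=(L-1)^n$, and work with rational coefficients. Let $\partial=Z\,d/dZ$. Then
$$\log\Theta_a(L^j-1)=\sum_{i=1}^n\frac{(j\log L)^i}{i!}\,(\partial^i\log\theta^a)(z).$$
We take the $n$-th finite difference in $j$ and use $(\log L)^n=x$. This gives
$$\rho_n(a)=\big(\partial^{\,n-1}(\partial\theta^a/\theta^a)\big)(z).$$
Let $a_0=1+m$. The derivation $\partial$ descends to $R/\ell R=\mathbb F_\ell[z]/(z-1)^m$. In this ring $\theta^{a_0}(z)=1+\nu$, where $\nu=\sum_{j<m}z^j=(z-1)^{m-1}$. As $m\geqslant4$, we have $\nu\,\partial\nu=0$. Therefore
$$\rho_n(a_0)\equiv\partial^n\nu=\sum_{j<m}j^nz^j\pmod\ell,$$
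and the coefficient of $z$ in $\rho_n(a_0)$ is a unit.

Finally, (i) gives $\rho_n(ab)=\rho_n(a)+a^n\rho_n(b)$. By symmetry in $a$ and $b$, it follows that $(a_0^n-1)\rho_n(a)=(a^n-1)\rho_n(a_0)$. Since $\ord_\ell(a_0^n-1)=\ord_\ell(nm)$, this proves (iii).
\end{proof}

Let $O$ be the ring of integers of $F_r$. It is a projective $\CO_F$-module, so Serre's tensor product
$$B:=A\otimes_{\CO_F}O$$
is a direct factor of a power of $A$, with an action of $O$. We let $\zeta\in G$ act on $B$ as multiplication by $\zeta^{-1}$. The induced left action on functions and forms is then pull-back by multiplication by $\zeta$. For a non-zero ideal $\fa\subseteq O$, the group scheme $B[\fa]$ is finite and locally free over $Y$, and we put
$$d(\fa):=[\CO_{B[\fa]}]\in K\otimes R.$$
If $\fa$ is prime to $\ell$ this is a unit, and we set $\bar d(\fa):=d(\fa)/\rk d(\fa)$. For coprime ideals we have $B[\fa\fa']=B[\fa]\times_YB[\fa']$, so $\bar d(\fa\fa')=\bar d(\fa)\,\bar d(\fa')$.

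\begin{prop}[reciprocity law]\label{recip}
There is an integer $M\geqslant r$ such that $\bar d(\alpha O)=1$ for all $\alpha\in1+\ell^MO$.
\end{prop}

\begin{proof}
Let $\varpi:\mathcal B=B\times_YB^\vee\to Y$. The group $G$ acts on $\mathcal B$ by transport of structure. For $\alpha\in O$ put $\CP_\alpha=(\alpha\times1)^*\CP$. This line bundle is rigidified along the zero section of $\mathcal B$, and its isomorphism class is fixed by $G$. It therefore has a unique $G$-linearization which is trivial along that section. By uniqueness, this is the pull-back of the linearization of $\CP$, and the isomorphisms $\CP_{\alpha+\alpha'}\simeq\CP_\alpha\otimes\CP_{\alpha'}$ are equivariant.

If $\alpha\neq0$, then $\alpha:B\to B$ is flat. Base change in \eqref{poincare} gives
\begin{equation}\label{dalpha}
[R\varpi_*\CP_\alpha]=(-1)^{\dim(B/Y)}\,[\mathcal M]\cdot d(\alpha O)\quad\text{in }K\otimes R,
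\end{equation}
where the equivariant line bundle $\mathcal M$ does not depend on $\alpha$.

Let $\alpha_1,\dots,\alpha_s$ be a $\Z$-basis of $O$ and let $L_i=\CP_{\alpha_i}^{\otimes m}$. Stabilizers in $G$ act trivially on the fibres of $L_i$. As $m$ is invertible in $k$, averaging produces an invariant trivialization of $L_i$ near each orbit. So $L_i$ descends to the quasi-projective scheme $\mathcal B/G$, and $L_i-1$ is nilpotent in $K_0^G(\mathcal B)$.

For $\xi\in\Z^s$ put $\alpha(\xi)=1+m\sum\xi_i\alpha_i$, which is never zero. As in Snapper's lemma,
$$[\CP_{\alpha(\xi)}]=[\CP]\prod_i\ \sum_{\nu\geqslant0}\binom{\xi_i}{\nu}(L_i-1)^\nu,$$
with finite sums. By \eqref{dalpha} there are finitely many $y_\nu\in I_1\otimes R$, indexed by $\nu\in\mathbb N^s$, such that
\begin{equation}\label{poly}
d(\alpha(\xi)O)-\rk d(\alpha(\xi)O)=\sum_\nu\binom{\xi_1}{\nu_1}\cdots\binom{\xi_s}{\nu_s}\,y_\nu.
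\end{equation}
The scheme $B[\alpha(\xi)]$ is \'etale over $Y$ for all $\xi$ if $p=0$, and for $\xi\in p\Z^s$ if $p>0$. For these $\xi$, the left side of \eqref{poly} is torsion by Lemma \ref{sylow}. A polynomial map from $\Z^s$ to a $\Q$-vector space which vanishes on a subgroup of finite index is zero. Hence all the $y_\nu$ are torsion, and they are killed by a power of $\ell$.

Taking $\xi=0$ gives $y_0=0$. For $\nu\neq0$, the coefficient of $y_\nu$ tends to $0$ in $\Z_\ell$ with $\xi$. So \eqref{poly} vanishes when $\xi$ is divisible by a large power of $\ell$.
\end{proof}

For an admissible $\fQ\subset\Zb$, put $x_\fQ:=b_\fQ-h\in I_1$. This is a torsion element, by Lemma \ref{sylow}.

\begin{lemma}\label{etale}
Let $\fQ$ be admissible and let $\fq=\fQ\cap O$. Then $\bar d(\fq)=\Theta_{\Nm\fq}(x_\fQ)$.
\end{lemma}

\begin{proof}
Put $a=\Nm\fq$; it is congruent to $1$ modulo $m$. It suffices to show that $d(\fq)=\theta^a(b_\fQ z)$. As in Lemma \ref{sylow}, we may pass to a cover of degree prime to $\ell$ and assume that the monodromy group $\Pi$ of $V_\fQ$ is an $\ell$-group. Then $\chi_\fQ$ is the character of a true representation. Both sides come from virtual representations of $\Pi\times G$, and we compare their characters at $(\gamma,\zeta)$.

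Let $\lambda_1,\dots,\lambda_h$ be the lifted eigenvalues of $\gamma$ on $V_\fQ$. We have
$$B[\fq]_y\simeq A[\fQ\cap\CO_F]_y\otimes_{\CO_F}O/\fq.$$
On this vector space over the field with $a$ elements, $(\gamma,\zeta)$ acts semisimply, with eigenvalues $(\lambda_i\zeta)^{-1}$ modulo $\fQ$. The character of $d(\fq)$ counts fixed points. So it equals $a^\mu$, where $\mu$ is the number of $i$ with $\lambda_i\zeta=1$. The character of the right side is
$$\prod_i\theta^a(\lambda_i\zeta)=a^\mu\prod_{\lambda_i\zeta\neq1}\frac{1-(\lambda_i\zeta)^a}{1-\lambda_i\zeta}.$$
The $a$-th power map permutes the eigenvalues of a matrix over $O/\fq$. Hence the last product is $1$.
\end{proof}

\subsection{Proof of (a)}\label{proofa}

\begin{lemma}\label{galois}
Let $\fQ$ be admissible.
\begin{description}
\item[(i)] If $\sigma\in\Gal_F$ and $a\geqslant1$ is close enough to $\kappa(\sigma)$ in $\Z_\ell$, then $x_{\sigma\fQ}=\psi^ax_\fQ$.
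\item[(ii)] $x_{\iota\fQ}=x_\fQ$.
\item[(iii)] The image of $x_\fQ$ in $I_1/I_2$ is killed by a positive integer independent of $\fQ$.
\end{description}
\end{lemma}

\begin{proof}
(i) By construction $\chi_{\sigma\fQ}=\sigma\circ\chi_\fQ$. So $\chi_{\sigma\fQ}(\gamma)=\chi_\fQ(\gamma^a)$ for $\gamma$ of $\ell$-power order, and Lemma \ref{sylow} applies.

(ii) Let $q$ be the residue characteristic of $\fQ$. For $\gamma\in\pi_1(Y,y)$, let $P_\gamma$ be its characteristic polynomial on the free $\CO_F\otimes\Z_q$-module $T_qA_y$. As $k$ is algebraically closed, $\gamma$ preserves the Weil pairing of the polarization. Hence $P_{\gamma^{-1}}=\iota P_\gamma$. The lifted eigenvalues $\lambda_i$ of $\gamma$ on $V_\fQ$ satisfy $\prod(T-\lambda_i)\equiv P_{\gamma^{-1}}$ modulo $\fQ$. Applying $\iota$ gives $\prod(T-\lambda_i^{-1})\equiv P_\gamma$ modulo $\iota\fQ$. So the $\lambda_i$ are also the lifted eigenvalues on $V_{\iota\fQ}$.

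(iii) In $\Pic(Y)\otimes\Zl$, the determinant of $b_\fQ$ is the line bundle attached to the lift of the $\ell$-primary part of the character $\det V_\fQ$. Indeed, this can be checked on an $\ell$-Sylow subgroup. The data $Y$, $A$ and the action of $\CO_F$ descend to a finitely generated field $k_0$. Each $\det V_\fQ$ then extends to the fundamental group of the model $Y_0$ of $Y$, and Theorem \ref{KL} gives the bound.
\end{proof}

Let $\fQ$ be any maximal ideal of $\Zb$ not above $\ell$, and put $a_r(\fQ):=\Nm(\fQ\cap F_r)$. This is the value of $\kappa$ on a Frobenius element of $\Gal_{F_r}$ at $\fQ$. The decomposition group of $\fQ$ in $\Gal(F_\infty|F)$ has open image in $\Z_\ell^\times$. Therefore, for all large $r$,
\begin{equation}\label{inert}
\text{the Frobenius at $\fQ$ generates }\Gal(F_\infty|F_r)\simeq1+\ell^r\Z_\ell\text{ topologically.}
\end{equation}
For such $r\geqslant2$ and all $n\geqslant1$, the number $(a_r(\fQ)^n-1)/(n\ell^r)$ is an $\ell$-adic unit.

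\begin{prop}\label{indep}
The element $x_\fQ\in K$ is the same for all admissible $\fQ$.
\end{prop}

\begin{proof}
Fix an admissible $\fQ_0$ and put $x_0=x_{\fQ_0}$ and $\epsilon_\fQ=x_\fQ-x_0$. Choose $r_0\geqslant2$ such that \eqref{inert} holds for $\fQ_0$ and all $r\geqslant r_0$, and such that $\psi^ax_0=x_0$ for all positive $a\equiv1\pmod{\ell^{r_0}}$. The latter is possible by Lemma \ref{galois}\,(i) with $\sigma=1$.

Let $r\geqslant r_0$, and use the notation of \S\ref{rec}. By Lemma \ref{theta}\,(i), $\Theta_a(x_0)$ is multiplicative in $a$. The field $F_r$ is totally imaginary, so $\Nm(\alpha O)\equiv1\pmod{\ell^M}$ for $\alpha\in1+\ell^MO$. By Lemma \ref{theta}\,(ii), we may enlarge $M=M(r)$ in Proposition \ref{recip} so that
\begin{equation}\label{x0}
\Theta_{\Nm(\alpha O)}(x_0)=1\qquad(\alpha\in1+\ell^MO).
\end{equation}
Let $\mathrm{Cl}_r$ be the ray class group of $F_r$ modulo $\ell^M$. Let $\fQ_1,\dots,\fQ_s$ be admissible. Suppose that the primes $\fq_i=\fQ_i\cap O$ are distinct and that their product is trivial in $\mathrm{Cl}_r$. This product is then generated by an element of $1+\ell^MO$. Proposition \ref{recip}, Lemma \ref{etale} and \eqref{x0} give
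\begin{equation}\label{product}
\prod_i\Theta_{\Nm\fq_i}(\epsilon_{\fQ_i})=1.
\end{equation}

We prove by induction on $n$ that all the $\epsilon_\fQ$ lie in $I_n$. This is clear for $n=1$. Assume it for some $n\geqslant1$. Let $\eta:I_n/I_{n+1}\to\Q/\Z$ be a homomorphism and put $e(\fQ)=\eta(\epsilon_\fQ)$. Since $\epsilon_\fQ$ is torsion, $e(\fQ)\in W$. It suffices to show that $e=0$. Lemma \ref{galois} gives
\begin{equation}\label{equiv}
e(\sigma\fQ)=\kappa(\sigma)^ne(\fQ)\quad(\sigma\in\Gal_{F_{r_0}}),\qquad e(\iota\fQ)=e(\fQ).
\end{equation}
Taking for $\sigma$ a Frobenius element at $\fQ$, we get $(a_r(\fQ)^n-1)\,e(\fQ)=0$ for $r\geqslant r_0$.

\emph{Step 1: a character of each $\Gal_{F_r}$.} For an admissible prime $\fq$ of $F_r$, choose $\fQ$ above it and put
$$\phi_r(\fq):=\frac{\Nm\fq^{\,n}-1}{n\ell^r}\,e(\fQ)\in W.$$
Replacing $\fQ$ by $\sigma\fQ$, with $\sigma\in\Gal_{F_r}$, changes the right side by
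$$\frac{\kappa(\sigma)^n-1}{n\ell^r}\,(\Nm\fq^{\,n}-1)\,e(\fQ)=0.$$
So $\phi_r(\fq)$ is well defined. Reduce \eqref{product} modulo $I_{n+1}\otimes R$, take the coefficient of $z$ and apply $\eta$. By Lemma \ref{theta}\,(iii), we find that $\sum_i\phi_r(\fq_i)=0$ whenever the $\fq_i$ are distinct admissible primes with trivial product in $\mathrm{Cl}_r$.

Every ray class contains infinitely many primes. The relation for two primes therefore shows that $\phi_r(\fq)$ depends only on the class of $\fq$, and that it changes sign when the class is inverted. The relation for three primes then shows that $\phi_r:\mathrm{Cl}_r\to W$ is a homomorphism. By class field theory we may view $\phi_r$ as a continuous homomorphism $\Gal_{F_r}\to W$, unramified outside $\ell$, with value $\phi_r(\fq)$ on a Frobenius element at $\fq$.

\emph{Step 2: compatibilities.} By \eqref{equiv} and the Chebotarev density theorem,
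\begin{equation}\label{conj2}
\phi_r(\sigma s\sigma^{-1})=\kappa(\sigma)^n\phi_r(s),\qquad\phi_r(\iota s\iota)=\phi_r(s)\qquad(\sigma\in\Gal_{F_{r_0}},\ s\in\Gal_{F_r}).
\end{equation}
Moreover, for $i\geqslant0$,
\begin{equation}\label{divis}
\phi_r=\ell^{\,i}\phi_{r+i}\quad\text{on }\Gal_{F_{r+i}}.
\end{equation}
Indeed, by definition the two sides agree at the admissible primes of $F_{r+i}$ which have degree one over $F_r$, and these primes have density one.

\emph{Step 3: vanishing.} There is a positive integer, independent of $r$, which kills the restriction of $\phi_r$ to $\Gal_{F_\infty}$. For $n=1$ this follows from Lemma \ref{galois}\,(iii). For $n\geqslant2$ it follows from \eqref{conj2} and Corollary \ref{finite}, applied to $E=F_{r_0}$.

Taking $i$ large in \eqref{divis}, we conclude that every $\phi_r$ vanishes on $\Gal_{F_\infty}$. So $\phi_r$ factors through $\Gal(F_\infty|F_r)$. This group is topologically generated by the Frobenius at $\fQ_0$, and $e(\fQ_0)=0$. Hence $\phi_r=0$ for all $r\geqslant r_0$.

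Finally, given an admissible $\fQ$, choose $r\geqslant r_0$ satisfying \eqref{inert} for $\fQ$. Then $\phi_r(\fQ\cap F_r)$ is a unit multiple of $e(\fQ)$, so $e(\fQ)=0$. This completes the induction. Since $I_n=0$ for large $n$, all the $\epsilon_\fQ$ vanish.
\end{proof}

We can now prove (a). Each $b_\fQ-h$ is a torsion element of $K_0(Y)$. For $\ell\neq p$, its $\ell$-primary component $\beta_\ell$ does not depend on the admissible $\fQ$, by Proposition \ref{indep}. Using one fixed $\fQ$, we see that $\beta_\ell=0$ for almost all $\ell$. So
$$\beta:=h+\sum_{\ell\neq p}\beta_\ell$$
is the unique class with the required properties.

Let $\ell$ be any prime and let $\sigma\in\Gal_F$. For every $a\geqslant1$ close enough to $\kappa(\sigma)$,
\begin{equation}\label{fixed}
\psi^a(\lambda^j\beta)=\lambda^j\beta\quad\text{in }K_0(Y)\otimes\Zl.
\end{equation}
Since $\psi^a$ commutes with $\lambda^j$, it suffices to treat $j=1$. If $\ell\neq p$, this is Lemma \ref{galois}\,(i) together with Proposition \ref{indep}. If $\ell=p$, it holds because $\beta=h$ in the localization.

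We can choose $\sigma$ and $a$ with $\ord_\ell(a^t-1)=\ord_\ell(w_t(F))$. By \eqref{cpsi}, the class $w_t(F)\,c_t(\lambda^j\beta)$ then vanishes in $\CH^t(Y)\otimes\Zl$. As $\ell$ is arbitrary, it vanishes in $\CH^t(Y)$. \qed

\subsection{Proof of (b)}

From now on $p>0$. Let $\tau_i(\alpha)=\tau(\alpha)^{p^i}$. The sequence \eqref{FV} for $A$ is $\CO_F$-linear, and $\CO_F$ acts on $H_{\tau_i}^{(p)}$ through $\tau_{i+1}$. Hence
\begin{equation}\label{frob}
\psi^p[H_{\tau_i}]=[H_{\tau_{i+1}}]\quad\text{in }K_0(Y).
\end{equation}
We return to a prime $\ell\neq p$ and to the notation of \S\ref{rec}.

\begin{lemma}\label{ext}
Let $0\to C\to P\to D\to0$ be a $G$-equivariant exact sequence of finite locally free commutative group schemes over $Y$. If the order of $C$ is prime to $\ell$, then $[\CO_P]=[\CO_C][\CO_D]$ in $K\otimes R$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the direct image of $\CO_P$ on $D$. It is an equivariant vector bundle of rank prime to $\ell$. The isomorphism $P\times_DP\simeq P\times_YC$ gives
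\begin{equation}\label{EE}
\mathcal E\otimes_{\CO_D}\mathcal E\simeq\mathcal E\otimes_{\CO_Y}\CO_C.
\end{equation}
For a noetherian $G$-scheme $Z$, let $K'(Z)$ be the Grothendieck group of equivariant coherent sheaves, tensored with $\Zl$. We claim that multiplication by $\mathcal E$ is surjective on $K'(Z)$ for every $G$-stable closed subscheme $Z\subseteq D$.

We may assume that $Z$ is reduced. Let $Z^{(0)}$ be the scheme of its generic points. The localization sequence reads
$$\varinjlim K'(Z')\to K'(Z)\to K'(Z^{(0)})\to0,$$
where $Z'$ runs over the nowhere dense $G$-stable closed subschemes. By noetherian induction it suffices to treat $K'(Z^{(0)})$, and we may do so one orbit at a time. Let $G'$ be the inertia group of the orbit. An equivariant sheaf splits according to the characters of $G'$. Each of these extends to $G$, and Galois descent applies to the sheaves on which $G'$ acts trivially. So the orbit contributes the representation ring of $G'$ tensored with $\Zl$. This is a local ring with residue field $\mathbb F_\ell$, in which $\mathcal E$ is a unit. The claim follows.

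Thus $[\CO_D]=[\mathcal E]\,w$ for some $w\in K'(D)$. By \eqref{EE},
$$[\mathcal E]=[\mathcal E]^2w=[\CO_C][\mathcal E]\,w=[\CO_C][\CO_D]\quad\text{in }K'(D).$$
It remains to push this forward to $Y$.
\end{proof}

\begin{lemma}\label{atp}
Let $\fp=\ker(\tau)\cap O$. Then $\bar d(\fp)=\Theta_{\Nm\fp}([H_\tau]-h)$.
\end{lemma}

\begin{proof}
Write $\Nm\fp=p^s$. As $p$ is unramified in $F_r$, the group $B[\fp]$ is a direct factor of $B[p]$. The homomorphisms $O\to k$ with kernel $\fp$ are $\tau_0,\dots,\tau_{s-1}$. The $\tau_i$-part of $H^1_\dR(B/Y)$ is isomorphic to $H_{\tau_i}$, and $G$ acts on it by $z^{p^i}$.

Let $0\to C\to B[\fp]\to D\to0$ be the $\fp$-component of \eqref{Bp}. Then $\omega_C$ and $\Lie(D^*)$ are the $\fp$-components of the two graded pieces of the Hodge filtration on $H^1_\dR(B/Y)$. By \eqref{frob},
$$[\omega_C]+[\Lie(D^*)]=\sum_{i<s}[H_{\tau_i}]\,z^{p^i}=\sum_{i<s}\psi^{p^i}([H_\tau]z).$$
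By \eqref{heightone}, we have $[\CO_C]=\theta^p(\omega_C)$ and $[\CO_D]=[\CO_{D^*}]^\vee=\theta^p(\Lie(D^*))$. Lemma \ref{ext} and \eqref{cocycle} now give
$$d(\fp)=\prod_{i<s}\theta^p\big(\psi^{p^i}([H_\tau]z)\big)=\theta^{p^s}([H_\tau]z).$$
We conclude by dividing by the rank.
\end{proof}

Put $x=[H_\tau]-h$, and let $x_0\in K$ be the common value of the $x_\fQ$. Choose $r\geqslant r_0$ such that \eqref{inert} holds for the ideal $\ker(\tau)$, and take $M$ as in \eqref{x0}. There is an admissible prime $\fq$ of $F_r$ such that $\fp\fq$ is generated by an element of $1+\ell^MO$. Proposition \ref{recip}, Lemmas \ref{etale} and \ref{atp}, and \eqref{x0} give
$$\Theta_{\Nm\fp}(x)\,\Theta_{\Nm\fq}(x_0)=1=\Theta_{\Nm\fp}(x_0)\,\Theta_{\Nm\fq}(x_0).$$
So $\Theta_{\Nm\fp}(x-x_0)=1$. By the choice of $r$, the coefficient of $z$ in $\rho_n(\Nm\fp)$ is a unit for every $n$. Lemma \ref{theta}\,(iii) then shows by induction that $x-x_0\in I_n$ for all $n$. Thus $[H_\tau]=\beta$ in $K_0(Y)\otimes\Zl$.

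There remains the localization at $p$. By \eqref{frob}, $\psi^{p^s}x=x$ for some $s\geqslant1$. On the $n$-th graded piece of the $\gamma$-filtration, $n\geqslant1$, the operator $\psi^{p^s}-1$ acts by $p^{sn}-1\in\Z_{(p)}^\times$. So $x=0=\beta-h$ in $K_0(Y)\otimes\Z_{(p)}$. The class $[H_\tau]-\beta$ vanishes at every prime, hence it is zero. \qed

\subsection{Proof of (c) \& (d)}

\emph{Part (c).} Take $F=\Q$ and $A=X$. We have $H^j_\dR(X/Y)=\Lambda^jH^1_\dR(X/Y)$, and by (b) the class of this bundle is $\lambda^j\beta$. So \eqref{MR} follows from (a). For every prime $\ell\nmid a$ there is $\sigma\in\Gal_\Q$ with $\kappa(\sigma)=a$. So \eqref{Adams} follows from \eqref{fixed}.

\emph{Part (d).} By hypothesis, the de Rham Betti numbers of the geometric fibres are equal to their crystalline Betti numbers. These agree with the $\ell$-adic ones \cite{KM} and are therefore constant. As $Y$ is reduced, the $H^j_\dR(X/Y)$ are locally free and commute with base change.

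On each geometric fibre the second crystalline cohomology group is torsion-free. By \cite[II, Prop.~5.16]{Il}, the Picard scheme of the fibre is reduced and its Albanese map induces an isomorphism on $H^1_\dR$. The identity components of the Picard schemes of the fibres are thus smooth and proper, of constant dimension. By \cite[Prop.~9.5.20]{Kl}, they form an abelian scheme over $Y$. Let $A$ be its dual.

Locally for the \'etale topology, a section of $f$ gives an Albanese morphism $X\to A$. Two such morphisms differ by a translation, and translations act trivially on $H^1_\dR(A/Y)$. We obtain a morphism $H^1_\dR(A/Y)\to H^1_\dR(X/Y)$ on $Y$, which is an isomorphism on each fibre. So the case $j=1$ follows from (c).

The bundles $H^0_\dR$ and $H^{2\dim(X/Y)}_\dR$ are trivial, which settles the case of curves. Suppose that the fibres are surfaces. Then $H^3_\dR$ is dual to $H^1_\dR$, so \eqref{Adams} holds for $j\neq2$. For $j=2$ we use the alternating sum, as in \cite{MR}. Put $\Omega=\Omega^1_{X/Y}$. Then $\sum_j(-1)^j[H^j_\dR(X/Y)]=Rf_*(\lambda_{-1}\Omega)$. The Adams--Riemann--Roch theorem \cite[V \S7]{FL} and the identity $\psi^a(\lambda_{-1}\Omega)=\theta^a(\Omega)\,\lambda_{-1}\Omega$ give
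$$\psi^aRf_*(\lambda_{-1}\Omega)=Rf_*\big(\theta^a(\Omega)^{-1}\psi^a(\lambda_{-1}\Omega)\big)=Rf_*(\lambda_{-1}\Omega)$$
in $K_0(Y)[1/a]$. By subtraction, \eqref{Adams} holds for $j=2$.

To deduce \eqref{MR}, choose for each prime $\ell$ an integer $a$ prime to $\ell$ with $\ord_\ell(a^t-1)=\ord_\ell(N_t)$, and apply \eqref{cpsi}. \qed

\subsection{Proof of (e) \& (f)}

\emph{Part (e).} If $A[q]$ is constant, then $b_\fQ=h$ for $\fQ$ above $q$. Every prime $\ell\neq p$ differs from one of the two given primes. So all the $\beta_\ell$ vanish, and (b) gives $[H_\tau]=h$.

\emph{Part (f).} The stack $\mathcal A_{g,k}$ is the quotient of a smooth quasi-projective variety by a finite group. In a given codimension, its Chow group is therefore that of a smooth quasi-projective variety $Y$ mapping to it. By (b) and (c), the order of $c_{2i}(\mathcal H)$ is prime to $p$ and divides $N_{2i}$.

For the lower bound, the class $c_{2i}(\mathcal H)$ has order $N_{2i}$ in $H^{4i}(\mathcal A_{g,\mathbb C},\Z)$ when $g\geqslant2$ and $1\leqslant i\leqslant g$. This is \cite[Th.~4.4]{EG} up to a factor $2$, which is determined in \cite[Cor.~1.5]{BZ}. For $\ell\neq p$, specialization identifies $H^{4i}(\mathcal A_{g,\mathbb C},\Z)\otimes\Z_\ell$ with $H^{4i}(\mathcal A_{g,k},\Z_\ell(2i))$, compatibly with Chern classes (see \cite[Rem.~3.4]{Mo}). So the $\ell$-part of $N_{2i}$ divides the order of $c_{2i}(\mathcal H)$ in the Chow group. \qed

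\end{document}
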